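\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The strong Eremenko conjecture for functions with real zeros]{The strong Eremenko conjecture for functions with real zeros: the critical rate of escape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real transcendental entire function of finite order with only real zeros, whose singular values need not be bounded. We prove that an escaping point $z$ can be joined to infinity by a curve in the escaping set $I(f)$ whenever $\sum 2^{-n}\log\log M(|f^n(z)|)$ diverges. This rate is sharp. For every sequence with $\sum 2^{-n}t_n<\infty$ there is a Laguerre--P\'olya function of order $1$ for which $I(f)$ is a spider's web, yet some point with $\log|f^n(z)|\ge t_n$ lies in a bounded path component of $I(f)$. We also give a condition on the real axis under which every escaping point can be joined to infinity.
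\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$ and \emph{escaping set}
\[
I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}.
\]
Fatou \cite{Fa} noticed that for some explicit functions this set contains curves to $\infty$, and asked how general the phenomenon is. Eremenko \cite{Er} suggested that all components of $I(f)$ are unbounded and, more strongly, that every point of $I(f)$ can be joined to $\infty$ by a curve in $I(f)$. These statements are known as Eremenko's conjecture and the \emph{strong Eremenko conjecture}; see the survey \cite{BR}.

Neither holds in general. The strong form was disproved by Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher \cite{RRRS}, and the weak form by Mart\'i-Pete, Rempe and Waterman \cite{MRW}. On the other hand, it is shown in \cite{RRRS} (see also \cite{Ba}) that the strong form holds for functions of finite order in the Eremenko--Lyubich class $\mathcal B$, that is, with a bounded set of critical and asymptotic values. The proof rests on the uniform expansion of such functions near $\infty$.

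Outside $\mathcal B$, the main tools have been the maximum modulus $M(r)$ and the minimum modulus $m(r)$ of $f$ on $\{z:|z|=r\}$. The \emph{fast escaping set} $A(f)$, introduced in \cite{BH}, consists of the points $z$ such that, for some $\ell$,
\[
|f^{n+\ell}(z)|\ge M^n(R),\quad n\ge0,
\]
where $R$ is any number with $M(r)>r$ for $r\ge R$. Rippon and Stallard proved that its components are unbounded \cite{RS05}. They also showed \cite{RS12} that $I(f)$ is often a \emph{spider's web}, meaning that it is connected and contains the boundaries of an increasing sequence of bounded simply connected domains that exhaust $\C$.

Denote by $\cR$ the class of transcendental entire functions of finite order that are real on the real axis and have only real zeros. It contains the transcendental members of the Laguerre--P\'olya class, the closure of the set of real polynomials with real zeros. Nicks, Rippon and Stallard \cite[Theorem~1.1]{NRS} proved that if $f\in\cR$ and
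\begin{equation}\label{minmod}
m^n(r)\to\infty \text{ as } n\to\infty,\quad\text{for some } r>0,
\end{equation}
then $I(f)$ is a spider's web, so Eremenko's conjecture holds. These results produce connected sets, and leave the existence of curves open.

In this paper we show that, in the class $\cR$, the answer to the question of Fatou and Eremenko depends on the rate of escape, and we find the critical rate. Our main result requires neither \eqref{minmod}, nor regular growth, nor any hypothesis on the singular values.

\begin{theorem}\label{main}
Let $f\in\cR$ and $z\in I(f)$, and suppose that
\begin{equation}\label{speed}
\sum_{n=0}^\infty 2^{-n}\log^+\log^+M(|f^n(z)|)=\infty .
\end{equation}
Then $z$ can be joined to $\infty$ by a curve $\gamma\subset I(f)$. Moreover, there exists $n_0$ such that
\begin{equation}\label{uniform}
|f^n(w)|\ge |f^n(z)|^{1/2},\quad\text{for } w\in\gamma,\ n\ge n_0 .
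\end{equation}
\end{theorem}

The series in \eqref{speed} is exactly the right one, and below this rate the strong conjecture fails even under the hypotheses of \cite{NRS}.

\begin{theorem}\label{example}
Let $(t_n)_{n\ge0}$ be a positive sequence with $\sum 2^{-n}t_n<\infty$. Then there is a function $f$ in the Laguerre--P\'olya class, with $\log M(r)\sim r$, such that
\begin{itemize}
\item[(a)] \eqref{minmod} holds, so $I(f)$ is a spider's web;
\item[(b)] $f$ has a wandering domain $U\subset I(f)$ containing a point $z$ with $\log|f^n(z)|\ge t_n$ for all $n\ge0$;
\item[(c)] the path component of $I(f)$ that contains $U$ is bounded.
\end{itemize}
\end{theorem}

If $f$ has positive lower order, then $\log\log M(r)\ge c\log r$ for some $c>0$ and all large $r$. So the two theorems combine as follows.

\begin{corollary}\label{iff}
For a positive sequence $(t_n)$, the following are equivalent.
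\begin{itemize}
\item[(a)] $\sum 2^{-n}t_n=\infty$.
\item[(b)] For every $f\in\cR$ of positive lower order, every $z\in I(f)$ with $\log|f^n(z)|\ge t_n$ for large $n$ can be joined to $\infty$ by a curve in $I(f)$.
\end{itemize}
\end{corollary}

For example, $\log|f^n(z)|\ge 2^n/n$ guarantees a curve, whereas $\log|f^n(z)|\ge 2^n/n^2$ does not. Our last theorem on curves shows that, apart from being slow, the exceptional orbits are tied to the real axis.

\begin{theorem}\label{real}
Let $f\in\cR$.
\begin{itemize}
\item[(a)] Suppose that $\liminf_{r\to\infty}\log M(r)/(\log r)^2>0$. Then every point of $A(f)$ can be joined to $\infty$ by a curve in $A(f)$. Also, if $z\in I(f)$ cannot be joined to $\infty$ by a curve in $I(f)$, then $\Imag f^n(z)/|f^n(z)|\to0$.
\item[(b)] Suppose that
\[
\liminf_{r\to\infty}\ \frac1r\max_{-r\le x\le r}|f(x)|<1 .
\]
Then the strong Eremenko conjecture holds for $f$.
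\end{itemize}
\end{theorem}

{\it Remarks.} 1. Theorem~\ref{real}(b) applies to many functions outside $\mathcal B$, such as $\lambda z\sin z$ with $\lambda$ real and $0<|\lambda|<1$, and $zJ_0(z)$, where $J_0$ is the Bessel function.

2. The counterexamples to the strong conjecture in \cite{RRRS,Bi,Br} lie in $\mathcal B$ and so have infinite order. Those in \cite{MRW} come from approximation theory, with no control of the zeros. The function in Theorem~\ref{example} is obtained by moving a sparse set of zeros of $\frac12\cos z$ along the real axis. In the opposite direction, Pardo-Sim\'on and Sixsmith \cite{PS} have recently constructed a Laguerre--P\'olya function for which $I(f)$ is a spider's web with Jordan curves as loops.

In Section~\ref{expansion} we prove a substitute for the expansion available in $\mathcal B$. The inverse branches of $f\in\cR$ are only H\"older continuous with exponent $1/2$, which explains the weights $2^{-n}$, but their H\"older constants tend to $0$ near $\infty$. A minimum modulus estimate of Beurling then shows that these branches can fold a ray only slightly. In Section~\ref{curves} we prove Theorems~\ref{main} and~\ref{real} by pulling back straight rays, a scheme that goes back to \cite{DK}. Theorem~\ref{example} is proved in Section~\ref{web}. Finally, in Section~\ref{infinite} we answer a question from \cite{NRS} by showing that \eqref{minmod} never holds for a function of infinite order with only real zeros.

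\section{Expansion and inverse branches}\label{expansion}

In this section and the next, $f\in\cR$ is fixed, and $c,C$ denote positive constants that depend only on $f$ and may change from line to line. Let $\HH$ be the open upper half-plane, and put
\[
L=f'/f,\qquad B(x)=\log M(e^x),\qquad N(x)=B(x+1)-B(x).
\]
Since $B$ is convex and $f$ is transcendental, $N$ is non-decreasing, $N(x)\to\infty$ as $x\to\infty$, and
\begin{equation}\label{BN}
B(x)\le B(0)+xN(x)\le 2xN(x),\quad\text{for large } x.
\end{equation}

We use two classical results. The first is the Levin--Ostrovskii representation \cite{LO}; see also \cite{HW}. (If $f$ has finitely many zeros, then $L$ is rational and we can take $\psi(z)=z$.)

\begin{lemma}\label{LO}
We have $L=\phi\psi$, where $\phi$ is rational and $\psi$ is meromorphic with $\psi(\HH)\subset\HH$. In particular, $f$ has only finitely many non-real critical points.
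\end{lemma}

The second is due to Beurling \cite{Be}.

\begin{lemma}\label{Beurling}
There is an absolute constant $c_0>0$ such that if $0<r_1<r_2$, $0<\mu<M(r_1)$, and $m(r)\le\mu$ for $r_1<r<r_2$, then
\[
\log\frac{M(r_2)}{\mu}\ge c_0\Big(\frac{r_2}{r_1}\Big)^{1/2}\log\frac{M(r_1)}{\mu}.
\]
\end{lemma}

The next lemma is our basic estimate. It is related to the results on the winding of image curves in \cite{NRSB}, but it applies to arbitrarily short curves.

\begin{lemma}\label{expand}
There are constants $c,d>0$ and a continuous function $\nu$ such that the following hold for all large $x$.
\begin{itemize}
\item[(a)] $\nu(x)\ge ce^{-ds}N(x+s)$, for $s\ge0$.
\item[(b)] If $0<\delta\le1$, and $\Gamma\subset\HH$ is a rectifiable curve that meets $\{z:|z|=e^x\}$ with $\diam(\log\Gamma)\ge\delta$, then
\[
\int_\Gamma|L(z)|\,|dz|\ge\delta^2\nu(x).
\]
\end{itemize}
\end{lemma}

\begin{proof}
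Put $r=e^x$ and $\nu_0(x)=r|L(ir)|$. We shall take $\nu$ to be a small constant multiple of $\nu_0$. By the Schwarz--Pick lemma, $|\psi'(z)/\psi(z)|\le1/\Imag z$ in $\HH$. Integrate this along the imaginary axis and then along a circle about $0$. Since $\phi$ is rational, we obtain, for large $r$,
\begin{equation}\label{harnack}
c\sin\theta\le\frac{|L(te^{i\theta})|}{|L(ir)|}\le\frac{C}{\sin\theta},\quad\text{for } r/6\le t\le6r,\ 0<\theta<\pi,
\end{equation}
and also $\nu_0(x+s)\le Ce^{ds}\nu_0(x)$ for $s\ge0$, with a suitable $d>0$.

Now integrate $L$ along the same paths. By \eqref{harnack} and symmetry,
\[
\log|f(6re^{i\theta})|\le\log|f(ir)|+C\nu_0(x)\log\frac{e}{|\sin\theta|}.
\]
The last term is integrable in $\theta$. Hence, on majorising $\log|f|$ by its Poisson integral in $\{z:|z|<6r\}$, we get $B(x+1)\le B(x)+C\nu_0(x)$. Thus $N(x+s)\le C\nu_0(x+s)\le Ce^{ds}\nu_0(x)$, which gives (a).

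To prove (b), take $z_0\in\Gamma$ with $|z_0|=r$ and put $\rho=\delta r/4$. If $|z-z_0|\le\rho$, then $|\log(z/z_0)|\le\delta/3$. So $\Gamma$ has a subarc $\Gamma'$ in this disc that joins $z_0$ to its boundary. It is enough to show that
\begin{equation}\label{goal}
|L|\ge c\delta|L(ir)|\quad\text{on a subset of $\Gamma'$ of length at least $\rho/8$.}
\end{equation}
If $\Gamma'$ contains a point with imaginary part at least $\rho/4$, then it has a subarc of length at least $\rho/8$ on which $\Imag z\ge\rho/8$, and \eqref{goal} follows from \eqref{harnack}.

Otherwise, $\Gamma'$ lies in $\{z:0<\Imag z<\rho/4\}$, and its projection on $\R$ contains an interval $I$ of length $\rho/2$. Let $z_I$ be the point at height $\rho/2$ above the centre of $I$. The function $u=\Real\big((-i\psi)^{-1/2}\big)$ is positive and harmonic in $\HH$, and $u\le|\psi|^{-1/2}\le\sqrt2\,u$. By the Hardy--Littlewood weak type inequality for Poisson integrals of positive measures \cite[Chapter~I]{Ga}, there is an absolute constant $C$ such that
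\[
\sup_{0<y\le\rho/2}u(t+iy)\le Cu(z_I)
\]
for all $t$ in a subset of $I$ of measure at least $\rho/4$. On the part of $\Gamma'$ above this subset we have $|\psi|\ge c|\psi(z_I)|$. Hence $|L|\ge c|L(z_I)|\ge c\delta|L(ir)|$ there, by \eqref{harnack}, and \eqref{goal} holds again.
\end{proof}

We now pass to logarithmic coordinates, identifying conjugate points. Put
\[
\Sigma=\{\zeta:0\le\Imag\zeta\le\pi\},\qquad\Sigma_a=\{\zeta\in\Sigma:\Real\zeta\ge a\}.
\]
For $w\ne0$, let $\Log w$ be the point of $\Sigma$ whose exponential is $w$ or $\overline w$, and put
\[
F(\zeta)=\Log f(e^\zeta),\quad\text{for }\zeta\in\Sigma\text{ with } f(e^\zeta)\ne0 .
\]
Then $F$ is continuous, $F(\Log z)=\Log f(z)$ and $\Real F(\zeta)\le B(\Real\zeta)$. We fix a large constant $a>0$. If $|f(z)|\ge e^a$, then $x=\log|z|$ is also large. So we can assume, for such $z$, that \eqref{BN} and Lemma~\ref{expand} apply at $x$, that $\nu(x)\ge1$, and that $f'(z)\ne0$ unless $z$ is real.

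\begin{lemma}\label{branch}
Let $\zeta\in\Sigma$ with $\Real F(\zeta)>a$. Then there is a continuous map $\Phi:\Sigma_a\to\Sigma$, with $F\circ\Phi=\mathrm{id}$ and $\Phi(F(\zeta))=\zeta$, which maps the interior of $\Sigma_a$ holomorphically or antiholomorphically into the interior of $\Sigma$. For every segment $\sigma=[\omega,\omega']\subset\Sigma_a$, of length $\ell$ say, the following hold.
\begin{itemize}
\item[(a)] If $0<\delta\le1$, $\diam\Phi(\sigma)\ge\delta$ and $\xi\in\Phi(\sigma)$, then $\ell\ge\delta^2\nu(\Real\xi)$.
\item[(b)] If $\nu(\Real\xi)\ge\lambda>0$ for all $\xi\in\Phi(\sigma)$, then $\diam\Phi(\sigma)\le\max\{\sqrt{\ell/\lambda},\,2\ell/\lambda\}$.
\item[(c)] If $\Real\omega\le\Real\omega'$, then $\Real\Phi(\omega)\le\Real\Phi(\omega')+3\log\Real\Phi(\omega')$.
\end{itemize}
\end{lemma}

\begin{proof}
Near $e^\zeta$, the set $f^{-1}(\R)$ is empty or a finite union of analytic arcs. So there is an open arc in the interior of $\Sigma$, ending at $\zeta$, that $F$ maps into the interior of $\Sigma_a$. Let $\Phi$ be the local inverse of $F$ at a point of this arc, and continue $\Phi$ along a segment in the interior of $\Sigma_a$.

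As long as the continuation exists, the length of a subsegment equals the integral of $|L|$ over the corresponding curve in $\HH$. So (a) holds for the lifted curve, by Lemma~\ref{expand}(b). Part (b) follows from (a), because a curve of diameter $D\ge1$ has at least $D/2$ non-overlapping subarcs of diameter at least $1$. By (b) with $\lambda=1$, the lifted curve has a finite limit at the end of any half-open subsegment. This limit is not on $\partial\Sigma$, since $f$ is real, and hence it does not correspond to a critical point. Thus the continuation never stops, and $\Phi$ is defined throughout the convex set $\operatorname{int}\Sigma_a$. By (b) it is uniformly continuous, so it extends to $\Sigma_a$, and (a) and (b) persist. Since $\Phi\circ F$ is the identity on our arc, $\Phi(F(\zeta))=\zeta$.

To prove (c), put $X=\Real\Phi(\omega)$ and $x=\Real\Phi(\omega')$, and suppose that $D=X-x>2$. On the curve $\exp\Phi(\sigma)$ we have $\log|f|\le\Real\omega'\le B(x)$. Hence $m(r)\le M(e^x)$ for $e^x\le r\le e^X$. By Lemma~\ref{Beurling}, with $r_1=e^{x+1}$, $r_2=e^X$ and $\mu=M(e^x)$, and by the convexity of $B$,
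\[
ce^{D/2}N(x)\le B(X)-B(x)\le DN(X).
\]
On the other hand, by Lemma~\ref{expand}(a), part (a) with $\delta=1$, and \eqref{BN},
\[
cN(X)\le\nu(X)\le\ell\le\pi+B(x)\le3xN(x).
\]
Therefore $e^{D/2}\le CDx$. This gives $D\le3\log x$, provided that $a$ was chosen large enough.
\end{proof}

\section{Curves in $I(f)$}\label{curves}

Let $z\in I(f)$. Every curve from $f(z)$ to $\infty$ has a maximal lift under $f$ starting at $z$. This lift also tends to $\infty$, although it may cover only an initial part of the curve; see \cite[Section~II.3]{Ri}. So, in looking for a curve from $z$ to $\infty$ that satisfies \eqref{uniform}, we may replace $z$ by any of its iterates. Thus we can assume that
\[
\zeta_n=\Log f^n(z)\quad\text{satisfies}\quad x_n=\Real\zeta_n\ge b,\quad\text{for } n\ge0,
\]
where $b>2a$ is a large constant depending only on $f$. Let $\Phi_n$ be a map given by Lemma~\ref{branch} with $\Phi_n(\zeta_{n+1})=\zeta_n$.

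The idea of the proof is to replace each $\Phi_n$ by an increasing map between half-lines, which is possible with a small error because of Lemma~\ref{branch}(c). We then shadow the orbits of this one-dimensional model by true orbits. For $y\ge x_{n+1}$, put
\[
h_n(y)=\max\{\Real\Phi_n(\zeta_{n+1}+s):0\le s\le y-x_{n+1}\}+1-e^{x_{n+1}-y}.
\]
Then $y\le B(h_n(y))$, and $h_n$ is an increasing homeomorphism of $[x_{n+1},\infty)$ onto $[x_n,\infty)$. Given $t\ge x_0$, define
\[
y_0=t,\qquad y_{n+1}=h_n^{-1}(y_n),\qquad p_n=y_n+i\Imag\zeta_n,
\]
\[
\Delta_n=\{\omega\in\Sigma:|\omega-p_n|\le5\log y_n\}.
\]
These depend continuously on $t$, and $y_n\ge x_n$. The set $\Delta_n$ is convex, and $\Real\omega\ge y_n/2>a$ on it. By Lemma~\ref{branch}(c),
\begin{equation}\label{centre}
|\Phi_n(p_{n+1})-p_n|\le3\log y_n+1+\pi\le4\log y_n .
\end{equation}

Next we estimate the contraction of $\Phi_n$ on $\Delta_{n+1}$. Let $\omega\in\Delta_{n+1}$ and $x=\Real\Phi_n(\omega)$. Then $B(x)\ge y_{n+1}/2$, so $x$ is large when $b$ is large. If $x\le y_n$, then $N(x)\ge y_{n+1}/(4y_n)$ by \eqref{BN}. If $x>y_n$, then the same bound holds, since $N(x)\ge N(y_n)$ and $B(y_n)\ge y_{n+1}$. So Lemma~\ref{expand}(a) gives
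\begin{equation}\label{lambda}
\nu(\Real\Phi_n(\omega))\ge\lambda_n:=\max\{\Lambda,\,c_1y_{n+1}/y_n\},\quad\text{for }\omega\in\Delta_{n+1}.
\end{equation}
Here $c_1\in(0,1)$ depends only on $f$, and the constant $\Lambda$ can be made as large as we please by increasing $b$. We take $\Lambda\ge100$ so large that
\begin{equation}\label{logs}
\log y_{n+1}\le\log y_n+\log(\lambda_n/c_1)\le\frac{\lambda_n}{100}\log y_n .
\end{equation}
By Lemma~\ref{branch}(b),
\begin{equation}\label{contract}
|\Phi_n(\omega)-\Phi_n(\omega')|\le\max\Big\{\frac12,\ \frac{2|\omega-\omega'|}{\lambda_n}\Big\},\quad\text{for }\omega,\omega'\in\Delta_{n+1}.
\end{equation}
It follows from \eqref{centre}, \eqref{logs} and \eqref{contract} that
\begin{equation}\label{nested}
\Phi_n(\Delta_{n+1})\subset\{\omega\in\Sigma:|\omega-p_n|\le\tfrac92\log y_n\}\subset\Delta_n .
\end{equation}

Let $\cO(t)$ be the set of sequences $(\omega_n)_{n\ge0}$ such that $\omega_n\in\Delta_n$ and $\Phi_n(\omega_{n+1})=\omega_n$ for all $n$. By \eqref{nested} and compactness, $\cO(t)$ is not empty. Also $(\zeta_n)\in\cO(x_0)$. Since $\omega_{n+1}=F(\omega_n)$, each sequence in $\cO(t)$ is determined by its first term.

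\begin{lemma}\label{single}
If $\cO(t)$ has only one element for each $t\ge x_0$, then $z$ can be joined to $\infty$ by a curve on which \eqref{uniform} holds.
\end{lemma}

\begin{proof}
Denote this element by $(\omega_n(t))$. If $t_k\to t$, then every coordinatewise limit of a subsequence of the sequences $(\omega_n(t_k))$ belongs to $\cO(t)$. Hence $\omega_0(t)$ is continuous in $t$. Moreover, $\omega_0(x_0)=\zeta_0$, $\Real\omega_0(t)\ge t/2$ and $\Real F^n(\omega_0(t))\ge x_n/2$. So $t\mapsto\exp\omega_0(t)$, or its conjugate, is the required curve.
\end{proof}

The key point is that $\cO(t)$ can have two elements only in very special circumstances.

\begin{lemma}\label{rigid}
Suppose that $(\omega_n)$ and $(\omega_n')$ are distinct elements of $\cO(t)$. Then
\begin{itemize}
\item[(a)] $\sum 2^{-n}\log B(y_n)<\infty$;
\item[(b)] for each $\eps\in(0,1)$ and all large $n$, there is a real number $u$ such that
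\[
|\Log u-\omega_n|\le\eps\quad\text{and}\quad|\Log f(u)-\omega_{n+1}|\le\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $D_n=|\omega_n-\omega_n'|$, so that $0<D_n\le10\log y_n$. If $D_n>1/2$, then \eqref{contract} and \eqref{logs} give
\[
D_{n+1}\ge\frac{\lambda_nD_n}2>\frac12\quad\text{and}\quad\frac{D_{n+1}}{\log y_{n+1}}\ge50\,\frac{D_n}{\log y_n}.
\]
Repeating this leads to a contradiction, so $D_n\le1/2$ for all $n$. Now Lemma~\ref{branch}(a) gives
\begin{equation}\label{square}
D_{n+1}\ge\nu_nD_n^2,\quad\text{where }\nu_n=\nu(\Real\omega_n).
\end{equation}
Since $\nu_n\to\infty$, we have $D_n\to0$. Also, on taking logarithms in \eqref{square} and iterating,
\[
\sum_{n=0}^\infty2^{-n-1}\log\nu_n\le\log(1/D_0)<\infty .
\]
By \eqref{lambda}, $\log y_n\le\log y_0+\sum_{j<n}\log(\nu_j/c_1)$, so $\sum2^{-n}\log y_n<\infty$ as well. Finally, $\Real\omega_n\ge y_n-5\log y_n$, so Lemma~\ref{expand}(a) and \eqref{BN} give
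\[
B(y_n)\le2y_nN(y_n)\le Cy_n^{5d+1}\nu_n .
\]
This proves (a).

Suppose that (b) fails for some $\eps$ and infinitely many $n$, and take such an $n$ with $\eps\nu_n>1$ and $D_{n+1}<\eps/2$. Then $\omega_n\notin\partial\Sigma$, since otherwise we could take $u=e^{\omega_n}$. Hence $\Phi_n$ extends to a full neighbourhood of $\omega_{n+1}$, as a solution $g$ of $f(e^{g(\omega)})=e^\omega$ or of $f(e^{g(\omega)})=\overline{e^\omega}$. Continue $g$ along the radii of the disc $V=\{\omega:|\omega-\omega_{n+1}|<\eps\}$. While a lifted radius remains in the interior of $\Sigma$, it stays within distance $\eps$ of $\omega_n$, by Lemma~\ref{expand}(b), and it meets no critical point. If it reached $\partial\Sigma$, then we would obtain a real number $u$ as in (b). So $g$ is defined throughout $V$, and $g(V)\subset\operatorname{int}\Delta_n$ by \eqref{nested}.

Since $g=\Phi_n$ on $V\cap\Sigma$, the Schwarz--Pick lemma shows that the hyperbolic distance from $\omega_n$ to $\omega_n'$ in $\operatorname{int}\Delta_n$ is at most $CD_{n+1}/\eps$. Each $\Phi_j$ maps $\operatorname{int}\Delta_{j+1}$ into $\operatorname{int}\Delta_j$, so the same bound holds for $\omega_0$ and $\omega_0'$ in $\operatorname{int}\Delta_0$. Letting $n\to\infty$, we obtain $\omega_0=\omega_0'$, which is a contradiction.
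\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition \eqref{speed} is unchanged when $z$ is replaced by an iterate, and it says that $\sum2^{-n}\log B(x_n)=\infty$. Since $y_n\ge x_n$, Lemma~\ref{rigid}(a) shows that every $\cO(t)$ has only one element. Now apply Lemma~\ref{single}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{real}]
(a) Here $B(x)\ge cx^2$ for large $x$. So $\log\log M^n(R)\ge c2^n$ for large $n$, and every $z\in A(f)$ satisfies \eqref{speed}. The curve given by Theorem~\ref{main} lies in $A(f)$, by \eqref{uniform}, because $M^n(R)^{1/2}\ge M^{n-1}(R)$ for large $n$.

Now let $z\in I(f)$, and suppose that $\Imag f^n(z)/|f^n(z)|\not\to0$, that is, $\operatorname{dist}(\zeta_n,\partial\Sigma)\not\to0$. Fix $t\ge x_0$ and put $\tau_n=y_n-x_n$. By Lemma~\ref{single}, it is enough to show that $\cO(t)$ has only one element. If $\tau_n\le5\log y_n$ for all $n$, then $(\zeta_n)\in\cO(t)$, and this follows from Lemma~\ref{rigid}(b) with $\omega_n=\zeta_n$.

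Otherwise, $\tau_m>5\log b$ for some $m$. For any $n$, the image under $\Phi_n$ of the segment $[\zeta_{n+1},p_{n+1}]$, of length $\tau_{n+1}$, starts at real part $x_n$ and reaches real part at least $y_n-1$. Suppose that $\tau_n>5\log b$, and let $k$ be the integer part of $\tau_n-1$. Applying Lemma~\ref{branch}(a) to subarcs that cross the strips $\{x_n+j\le\Real\zeta\le x_n+j+1\}$, $0\le j<k$, we obtain
\[
\tau_{n+1}\ge c\sum_{j=0}^{k-1}N(x_n+j)\ge c(B(k)-B(0))\ge c_2\tau_n^2,
\]
where $c_2>0$ depends only on $f$. We can assume that $5c_2\log b\ge2$. Then $c_2\tau_n\ge2^{2^{n-m}}$ for $n\ge m$, by induction. So $\sum2^{-n}\log B(y_n)=\infty$, and Lemma~\ref{rigid}(a) applies.

(b) There exist $\eps\in(0,1)$ and $R_k\to\infty$ such that $|f(u)|\le e^{-2\eps}R_k$ for $u\in[-R_k,R_k]$. Let $z\in I(f)$, and suppose that some $\cO(t)$ contains distinct sequences $(\omega_n)$ and $(\omega'_n)$. For large $k$, let $n$ be the last index with $\Real\omega_n\le\log R_k-\eps$. Then $n\to\infty$ as $k\to\infty$, so Lemma~\ref{rigid}(b) gives a real number $u$ with $|u|\le R_k$ and $|f(u)|>e^{-2\eps}R_k$. This is a contradiction, so Lemma~\ref{single} applies.
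\end{proof}

\section{A spider's web that is not path-connected}\label{web}

In this section we prove Theorem~\ref{example}; the notation is independent of the previous two sections. We construct $f$ with a sequence of real critical points, each of which is mapped very close to the next. After rescaling, $f$ acts near these points like a sequence of polynomials $\zeta^2+\kappa_n$, where $\kappa_n$ is slightly greater than $1/4$. At the $n$th step these polynomials rotate a small disc through an angle of about $2/n$, with a distortion of order $1/n^2$. The distortions are summable, so the disc lies in the Fatou set. The angles are not, and as a result there are curves of non-escaping points that spiral round the disc arbitrarily many times. A similar near-parabolic recursion underlies the spiral domains found by Astorg and Boc Thaler \cite{AB} for skew-products in $\C^2$.

We begin with a technical lemma that fixes the sizes of the critical points.

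\begin{lemma}\label{sequence}
Let $t_n>0$ and $\sum2^{-n}t_n<\infty$. Then there are distinct integers $k_n$, $n\ge0$, such that
\[
k_n\ge t_n+10(n+1),\qquad k_{n+1}\le\tfrac{16}5k_n,\qquad\sum2^{-n}k_n<\infty,
\]
and, with $\beta_n=2^{-n}k_n$ and $T_n=\sum_{j>n}\beta_j$,
\begin{equation}\label{special}
T_n\le\exp(-\exp(1/\beta_n)),\quad\text{for infinitely many } n.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eps_1=1$ and $\eps_{i+1}=\frac19\exp(-\exp(1/\eps_i))$, so that $\sum_{l>i}\eps_l\le2\eps_{i+1}$. Choose $n_1<n_2<\cdots$ such that $\sum_{j>n_i}2^{-j}(t_j+11(j+1))\le\eps_{i+1}$. Let $t_n'=t_n+10(n+1)$, increased by $2^n\eps_i$ if $n=n_i$, and put $k_n'=\sum_{j\ge n}3^{n-j}t_j'$. Then
\[
k'_{n+1}\le3k_n'\quad\text{and}\quad\sum_{j>n}2^{-j}k_j'\le3\sum_{j>n}2^{-j}t_j'.
\]
Choose $k_n$ successively to be an integer in $[k_n',k_n'+n+1]$ different from $k_0,\dots,k_{n-1}$. Then $k_{n+1}\le3k_n+n+2\le\frac{16}5k_n$. Also $\beta_{n_i}\ge\eps_i$ and $T_{n_i}\le9\eps_{i+1}$, which gives \eqref{special}.
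\end{proof}

The construction involves a large constant $A$, a small constant $\eta>0$, and a large integer $Q$, which is chosen last. We write $o(1)$ for quantities that tend to $0$ as $Q\to\infty$, uniformly in all other variables. The constants $c$, $C$ and those implied by $O(\cdot)$ are absolute, whereas $C_Q$ may also depend on $A$, $\eta$ and $Q$. The model is given by
\[
\theta_n=\frac1{n+A},\qquad p_n=\frac{\theta_{n+1}}{2\theta_n}+i\theta_n,\qquad\kappa_n=p_{n+1}-p_n^2 .
\]
Note that $\frac13\le\Real p_n\le\frac12$, and that $\kappa_n$ is real, with $0<\kappa_n<1$.

\subsection*{The function}
Put
\[
r_n=2\pi Q^{k_n},\qquad P(u)=\Big(u^2-\frac{\pi^2}4\Big)\Big(u^2-\frac{9\pi^2}4\Big),\qquad S(u)=\frac{\cos u}{P(u)} .
\]
The entire function $S$ is even, has no zeros in $\{u:|u|<5\pi/2\}$, and satisfies $S(0)>0>S''(0)$. For a sequence $\mu=(\mu_n)$ with $\frac12\le\mu_n\le2$, put
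\[
\ell_n=\Big(\frac{2\mu_nr_{n+1}}{S(0)}\Big)^{1/4}\le Cr_n^{4/5},\qquad E_n(u)=\frac{(u^2-\ell_n^2)^2}{P(u)},
\]
and
\[
f(z)=\tfrac12\cos z\,\prod_{n=0}^\infty E_n(z-r_n)E_n(z+r_n).
\]
The discs $\{z:|z\pm r_n|\le r_n/2\}$ are disjoint, because the $k_n$ are distinct. We have $E_n(u)=1+O(r_n^{-2/5})$ for $|u|\ge r_n/2$, and $\sum r_n^{-2/5}=o(1)$. So the product converges, and its poles are cancelled by zeros of $\cos z$. Thus $f$ is an even real entire function with only real zeros. It satisfies $f(z)=(\frac12+o(1))\cos z$ outside these discs, and
\begin{equation}\label{near}
f(r_n+u)=(\tfrac12+o(1))E_n(u)\cos u,\quad\text{for }|u|\le r_n/2 .
\end{equation}
It follows that $\log M(r)\sim r$. By Hadamard's theorem, $f(z)=f(0)\prod(1-z^2/a_j^2)$, where the $a_j$ are the positive zeros. Hence $f$ is in the Laguerre--P\'olya class, and $m(r)=|f(r)|$.

For real $u$ with $|u|\ge\ell_n$ we have $0\le E_n(u)\le1$. So $f$ maps both $[-1,1]$ and $[r_n/2,r_n-\ell_n]$ into $[-1,1]$, and therefore
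\begin{equation}\label{trap}
[r_n/2,\,r_n-\ell_n]\cap I(f)=\emptyset .
\end{equation}

By \eqref{near},
\begin{equation}\label{hump}
f(r_n+u)=(1+o(1))\,\mu_nr_{n+1}S(u)/S(0),\quad\text{for }|u|\le3 .
\end{equation}
Hence $f$ has a simple real critical point $e_n=r_n+o(1)$. With $V_n=f(e_n)$ and $K_n=-f''(e_n)/2$, we have
\[
V_n=(1+o(1))\mu_nr_{n+1},\qquad cr_{n+1}\le K_n\le Cr_{n+1},
\]
and
\[
f(e_n-u)=V_n-K_ng_n(u)^2,
\]
where $g_n(u)=u+O(u^2)$ is real and univalent in a disc about $0$ whose radius is an absolute constant. Since $\sum2^{-n}k_n<\infty$, we can define positive numbers
\[
s_n=\prod_{j=0}^\infty K_{n+j}^{-2^{-j-1}} .
\]
They satisfy
\begin{equation}\label{sn}
K_ns_n^2=s_{n+1},\qquad s_n\le K_n^{-1/2}\le Q^{-n-1},\qquad\log(1/s_n)\le C_Q2^nT_n .
\end{equation}

Each of $e_n$, $V_n$, $K_n$ and $s_n$ depends continuously on $\mu$ in the product topology. (For $s_n$, the series for $\log s_n$ converges uniformly in $\mu$.) Also,
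\[
\mu_n':=\frac{\mu_n(e_{n+1}-s_{n+1}\kappa_n)}{V_n}=1+o(1).
\]
So $\mu\mapsto\mu'$ is a continuous self-map of the compact convex set $\prod_n[\frac12,2]$. By the Schauder--Tychonoff theorem it has a fixed point, and we take this as $\mu$ from now on. Thus
\begin{equation}\label{tune}
V_n=e_{n+1}-s_{n+1}\kappa_n,\quad\text{for } n\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{example}(a)]
By \cite[Theorem~2.1]{ORS}, property \eqref{minmod} holds if $\max_{s\le r}m(s)>r$ for all large $r$. Given $r\ge r_0$, let $j$ be the least index with $r_{j+1}>r+2$, so that $r_j\le r+2$. If $r_j\le r-1$, then $e_j\le r$ and $m(e_j)=V_j>r_{j+1}-1>r$. Otherwise $|r-r_j|\le2$, and \eqref{hump} gives $m(r)\ge cr_{j+1}\ge cQr_j>r$. So \eqref{minmod} holds, and $I(f)$ is a spider's web by \cite[Theorem~1.1]{NRS}.
\end{proof}

\subsection*{The escaping disc}
At time $n$ we use the coordinate $\zeta$ given by $z=e_n-s_n\zeta$. By \eqref{sn} and \eqref{tune}, in these coordinates $f$ becomes
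\begin{equation}\label{Gn}
G_n(\zeta)=\kappa_n+s_n^{-2}g_n(s_n\zeta)^2=\kappa_n+\zeta^2+O(s_n|\zeta|^3),\quad\text{for }|\zeta|\le c/s_n .
\end{equation}
Put $\chi_n(\zeta)=(\zeta-p_n)/(\zeta-\overline{p_n})$, and suppose that $|\chi_n(\zeta)|\le\frac12$. Then
\begin{equation}\label{disc}
|\zeta-p_n|\le2\theta_n\quad\text{and}\quad\theta_n/3\le\Imag\zeta\le3\theta_n .
\end{equation}
Since $p_{n+1}=p_n^2+\kappa_n$ and $\kappa_n$ is real,
\[
\chi_{n+1}(\zeta^2+\kappa_n)=\chi_n(\zeta)\,\frac{\zeta+p_n}{\zeta+\overline{p_n}},
\]
and
\[
\Big|\frac{\zeta+p_n}{\zeta+\overline{p_n}}\Big|^2=1+\frac{4\theta_n\Imag\zeta}{|\zeta+\overline{p_n}|^2}\le1+C\theta_n^2 .
\]
Both $\zeta^2+\kappa_n$ and $G_n(\zeta)$ lie in $\HH$, where $|\chi_{n+1}'|\le2/\theta_{n+1}$. So \eqref{Gn} gives
\[
|\chi_{n+1}(G_n(\zeta))|\le(1+C\theta_n^2)|\chi_n(\zeta)|+Cs_n/\theta_n .
\]
Choose $A\ge24$ so that $\prod(1+C\theta_n^2)\le\frac32$. For large $Q$ we have $\sum Cs_n/\theta_n\le\frac1{12}$. Then, by induction, every orbit that starts in the disc
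\[
D=\{\zeta:|\chi_0(\zeta)|<\tfrac14\}
\]
satisfies $|\chi_n|\le\frac12$ at time $n$, for all $n$. On the corresponding disc in the $z$-plane we therefore have $|f^n(z)-r_n|\le1$, so $f^n(z)\to\infty$ uniformly and $\log|f^n(z)|\ge k_n\ge t_n$. This disc lies in a Fatou component $U\subset I(f)$.

Let $(q_n)$ be the orbit of $q_0=p_0$, so that $q_{n+1}=G_n(q_n)$. By \eqref{disc},
\begin{equation}\label{qn}
\Real q_n\ge\tfrac14,\qquad\Imag q_n\ge\theta_n/3,\qquad|q_n|\le1 .
\end{equation}

\subsection*{Spirals of non-escaping points}
Put $\rho_n=\eta r_n/s_n$ and $H_n=\{\zeta:\Imag\zeta\ge0,\ |\zeta|\le\rho_n\}$. For $w\in H_{n+1}$ we have
\[
s_n^2|w-\kappa_n|\le2\eta r_{n+1}/K_n\le C\eta .
\]
So, if $\eta$ is small, we can define a continuous inverse branch of $G_n$ on $H_{n+1}$ by
\[
\Psi_n(w)=s_n^{-1}g_n^{-1}\big(s_n\sqrt{w-\kappa_n}\big)=\sqrt{w-\kappa_n}\,\big(1+O(\sqrt\eta)\big),
\]
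where the square root lies in the closed first quadrant. Since $g_n$ is real and univalent, and $|\Psi_n|\le C\sqrt\eta/s_n$, we have $\Psi_n(H_{n+1})\subset H_n$. Moreover,
\begin{equation}\label{root}
\begin{split}
&|\Psi_n(w)|\le10,\quad\text{if }|w|\le10;\\
&\Psi_n(w)\text{ is real and }\tfrac12\sqrt w\le\Psi_n(w)\le2\sqrt w,\quad\text{if $w$ is real and } w>10 .
\end{split}
\end{equation}

For $\zeta\in\Psi_n(H_{n+1})$, it follows from \eqref{Gn} and Cauchy's estimate that
\[
d_n(\zeta):=\frac{G_n(\zeta)-q_{n+1}}{\zeta-q_n}=\zeta+q_n+O\big(s_n(1+|\zeta|)^2\big).
\]
Here $0\le\arg\zeta\le\pi/2+O(\sqrt\eta)$ and $s_n|\zeta|\le C\sqrt\eta$. By \eqref{qn}, $|\zeta+q_n|\ge c(1+|\zeta|)$, so $d_n(\zeta)=(\zeta+q_n)(1+O(\sqrt\eta))$. Hence $d_n$ omits $(-\infty,0]$, and its principal argument $\alpha_n$ is continuous on $\Psi_n(H_{n+1})$. On this set,
\begin{equation}\label{alpha}
\begin{split}
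&\theta_n/50\le\alpha_n(\zeta)\le\pi,\quad\text{if }|\zeta|\le10;\\
&|\alpha_n(\zeta)|\le C/\zeta,\quad\text{if $\zeta$ is real and }\zeta>10 .
\end{split}
\end{equation}
Indeed, in the first case $\Imag d_n(\zeta)\ge\theta_n/4$ and $|d_n(\zeta)|\le12$. In the second case $G_n(\zeta)$ is real and greater than $\zeta$, so the numerator and denominator of $d_n(\zeta)$ both have argument $O(1/\zeta)$.

\begin{lemma}\label{spiral}
There are curves in $H_0$, corresponding to points outside $I(f)$, along which the net change in $\arg(\zeta-q_0)$ is arbitrarily large.
\end{lemma}

\begin{proof}
Take a large $n$ that satisfies \eqref{special}, and let $\Gamma_n$ be the real interval $[u,v]\subset H_n$, where
\[
u=(e_n-r_n+\ell_n)/s_n\quad\text{and}\quad v=\rho_n .
\]
Then $10<u<v$, and $\Gamma_n$ corresponds to a subset of the interval in \eqref{trap}. For $0\le j<n$, put $\Gamma_j=\Psi_j(\Gamma_{j+1})$. These curves consist of non-escaping points, so $q_j\notin\Gamma_j$.

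For $w\in\Gamma_n$, write $w_n=w$ and $w_j=\Psi_j(w_{j+1})$. Let $W_j$ be the net change in $\arg(\zeta-q_j)$ along $\Gamma_j$ from $u_j$ to $v_j$. The definition of $d_j$ gives $W_{j+1}=W_j+\alpha_j(v_j)-\alpha_j(u_j)$. Since $|W_n|\le\pi$,
\begin{equation}\label{W0}
W_0\ge\sum_{j<n}\alpha_j(u_j)-\sum_{j<n}\alpha_j(v_j)-\pi .
\end{equation}

By \eqref{root}, for each $w\in\Gamma_n$ there is an index $i=i(w)\in\{0,\dots,n\}$ such that $|w_j|\le10$ for $j<i$, whereas $w_j$ is real and $w_j>10$ for $j\ge i$. In the latter range $w_{j+1}\ge w_j^2/4\ge2w_j$. So \eqref{alpha} gives
\begin{equation}\label{sum}
\frac1{50}\sum_{j<i(w)}\theta_j-C\le\sum_{j<n}\alpha_j(w_j)\le\pi\,i(w)+C .
\end{equation}
Iterating the second line of \eqref{root}, we also have
\[
\log(w_j/4)\le2^{j-n}\log w\le\log(4w_j),\quad\text{for }\max\{0,i-1\}\le j\le n .
\]
Taking $j=i$ in the first inequality, and $j=i-1$ in the second when $i\ge1$, we obtain
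\[
\log_2\frac{2^n}{\log w}-1\le i(w)\le\max\Big\{0,\ \log_2\frac{2^n}{\log w}+3\Big\}.
\]
Now $\log u\le C_Q2^nT_n$, by \eqref{sn} and the definition of $\ell_n$. Also $\log v\ge\log r_n\ge2^n\beta_n$. Hence, by \eqref{special},
\[
i(u)\ge\exp(1/\beta_n)-C_Q\quad\text{and}\quad i(v)\le\log_2(1/\beta_n)+3,
\]
for large $n$. Since $\sum_{j<i}\theta_j\ge\log(i/A)$, it follows from \eqref{W0} and \eqref{sum} that
\[
W_0\ge\frac1{50\beta_n}-\pi\log_2\frac1{\beta_n}-C_Q .
\]
The right-hand side tends to $\infty$, because $\beta_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}(b) and (c)]
We work in the coordinate $\zeta$ at time $0$. Suppose that some curve of escaping points joins $q_0$ to the circle $\{\zeta:|\zeta-q_0|=\rho_0+2\}$. Choose a closed disc in $D$ centred at $q_0$, and take a subcurve that joins the boundary of this disc to that circle within the closed annulus between them. Extend the subcurve radially, inwards to $q_0$ and outwards to $\infty$. The resulting curve $\gamma$ is disjoint from all the curves of Lemma~\ref{spiral}. Also, a continuous branch of $\arg(\zeta-q_0)$ on $\gamma\setminus\{q_0\}$ is bounded in modulus, by $\Omega$ say.

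For each integer $k$, the curve $\gamma$ has a lift under $\xi\mapsto q_0+e^\xi$ that runs from $\Real\xi=-\infty$ to $\Real\xi=+\infty$ within the strip $\{\xi:|\Imag\xi-2\pi k|\le\Omega\}$. This lift separates the points above the strip from those below it. Therefore the net change in $\arg(\zeta-q_0)$ along any curve disjoint from $\gamma$ is at most $2\Omega+2\pi$. This contradicts Lemma~\ref{spiral}.

So the path component of $I(f)$ containing $U$ is bounded, which proves (c). In particular, $U$ is bounded, so each $f^n(U)$ is a bounded Fatou component. As $U\subset I(f)$, these components are distinct. Thus $U$ is a wandering domain, and the rate of escape required in (b) was established above.
\end{proof}

\section{Functions of infinite order}\label{infinite}

At the end of \cite[Section~4]{NRS} it is asked whether \eqref{minmod} fails for every entire function of infinite order with only real zeros. The answer is yes.

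\begin{theorem}
If $f$ is an entire function of infinite order with only real zeros, then $m(r)\to0$ as $r\to\infty$.
\end{theorem}

\begin{proof}
Let $a_j$ be the non-zero zeros of $f$. If $\sum a_j^{-2}<\infty$, then this is a case of \cite[Theorem~4.5]{NRS}. So suppose that $\sum a_j^{-2}=\infty$, and write $f(z)=\lambda z^p\exp(b_1z+b_2z^2+\cdots)$ near $0$. Since $1-\cos2\theta$ is non-negative with mean $1$, the Poisson--Jensen formula gives
\begin{align*}
\log m(r)&\le\frac1{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,(1-\cos2\theta)\,d\theta\\
&=\log(|\lambda|r^p)-\frac{r^2}2\Real b_2-\sum_{|a_j|<r}\bigg(\frac14\Big(\frac{r^2}{a_j^2}-\frac{a_j^2}{r^2}\Big)-\log\frac r{|a_j|}\bigg).
\end{align*}
Each term of the sum is non-negative, and is asymptotic to $r^2/(4a_j^2)$ as $r\to\infty$. Hence $r^{-2}\log m(r)\to-\infty$.
\end{proof}

\end{document}
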